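# The flatness constant of planar convex bodies with k interior lattice points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Flt(2,k) be the largest lattice width of a planar convex body with at most k interior lattice points. It was previously known only for k = 0, 1, 2. We determine it for every k ≥ 10⁸, and for every k of the form ⌊(n−1)(n−2)/6⌋ with n ≥ 6, that is, for k = 3, 5, 7, 9, 12, 15, 18, …. For every remaining k we determine it to within 2/3. No proof uses a computer.

## 1. Introduction

For a convex body K ⊂ ℝ², let G(K) = |K ∩ ℤ²|. The lattice width w(K) is the minimum of max_K u − min_K u over nonzero integer linear forms u. Define

$$\operatorname{Flt}(2,k)=\sup\{w(K): |\operatorname{int}K\cap\mathbb Z^2|\le k\}.$$

### Previous results

Three values were known.

* Flt(2,0) = 1 + 2/√3, by Hurkens [8].
* Flt(2,1) = 3, the main theorem of Averkov, Codenotti, Freyer and Huang [1].
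* Flt(2,2) = 10/3, by Codenotti, Hall and Hofscheier [5], as observed in [1].

For general k ≥ 1, it is shown in [1] that

$$\bigl|\operatorname{Flt}(2,k)-\sqrt{8k/3}\bigr|\le 1+2/\sqrt3 .$$

Related lattice point inequalities involving area or successive minima appear in [3, 7, 10]. To my knowledge, no value with k ≥ 3 had been determined.

### New results

Put

$$t_n=\Bigl\lfloor\frac{(n-1)(n-2)}6\Bigr\rfloor=\Bigl\lceil\frac{n(n-3)}6\Bigr\rceil,\qquad F(k)=\frac23\max\{n:t_n\le k\}=\frac23\Bigl\lfloor\frac{3+\sqrt{24k+9}}2\Bigr\rfloor .$$

**Theorem 1.** *Flt(2,k) = F(k) for every k ≥ 10⁸.*

**Theorem 2.** *For every k ≥ 2,*

$$F(k)\le \operatorname{Flt}(2,k)\le 1+\tfrac13\bigl\lceil\sqrt{24k+1}\,\bigr\rceil .$$

*The two bounds differ by at most 2/3, and Flt(2,tₙ) = 2n/3 for every n ≥ 5.*

The first new values are:

| k | 3 | 5 | 7 | 9 | 12 | 15 | 18 | 22 |
|---|---|---|---|---|---|---|---|---|
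| Flt(2,k) | 4 | 14/3 | 16/3 | 6 | 20/3 | 22/3 | 8 | 26/3 |

The paper [1] asks whether these flatness constants are rational for k ≥ 1, whether simplices attain them, and whether they increase strictly with k. In the plane, Theorem 1 answers the first two questions positively for all but finitely many k. It answers the third negatively, since Flt(2,·) is constant on arbitrarily long intervals. It also shows that Flt(2,k) − √(8k/3) has lower limit 1/3 and upper limit 1.

Some threshold in Theorem 1 is necessary: the formula fails for k = 0, 1, 6, 21, 39 (Section 6). The exact values for 4 ≤ k < 10⁸ outside the sequence (tₙ) remain open.

The proof of Theorem 1 is self-contained. Theorem 2 uses the three known values and the following transference theorem ([1, Theorem 1.4] applied to K − K; see also [2, 9]).

**(T)** *Every planar convex body K has a chord with vector (3w(K)/4)·d for some primitive d ∈ ℤ².*

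## 2. Extremal triangles and a recursion

For w > 0 let g(w) = min{G(K) : w(K) ≥ w}. Then

$$\operatorname{Flt}(2,k)\le w\iff g(w)>k. \tag{1}$$

Indeed, a body of width greater than w contains a homothetic copy of width w in its interior. Conversely, a slight dilation about an interior point increases the width and adds no lattice points.

**Coordinates.** Let u₁, u₂ be a basis of the integer linear forms, and put

u₃ = −u₁−u₂,  f₁ = u₂−u₃,  f₂ = u₃−u₁,  f₃ = u₁−u₂.

When i, j, k occur together as indices, {i,j,k} = {1,2,3}. We have fᵢ − fⱼ = ±3uₖ. In the coordinates (f₁,f₂,f₃), the lattice consists of the integer triples with sum 0 whose entries are congruent mod 3. Any two of

e₁ = (−2,1,1),  e₂ = (1,−2,1),  e₃ = (1,1,−2)

form a lattice basis.

**Lemma 3.** *Let γ₁, γ₂, γ₃ be integers with sum s ≥ 3, and put ξᵢ = γᵢ − fᵢ. The triangle {ξ₁,ξ₂,ξ₃ ≥ 0} has lattice width 2s/3. It has tₛ + 1 interior lattice points if s ≡ γ₁ − γ₃ ≡ 0 (mod 3), and tₛ otherwise.*

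*Proof.* The triangle is a translate of (s/3)·conv(e₁,e₂,e₃), and conv(e₁,e₂,e₃) has lattice width 2.

The interior lattice points are the positive integer triples ξ with sum s and ξ₁ − ξ₃ ≡ γ₁ − γ₃ (mod 3). There are (s−1)(s−2)/2 positive triples with sum s. For a primitive cube root of unity ζ, the sum of $\zeta^{\xi_1-\xi_3}$ over them is the coefficient of $x^{s-3}$ in 1/(1−x³). So the three residue classes have equal size, except that the class 0 has one extra element when 3 | s. ∎

Thus **Flt(2,k) ≥ F(k) for all k.**

The next lemma counts along lines parallel to a long lattice chord, an idea also used in [7].

**Lemma 4.** *For w > 0 we have g(w + 4/3) ≥ g(w) + ⌊w⌋. Moreover, every body of lattice width at least 4 contains three non-collinear lattice points.*

*Proof.* Let w(K) ≥ w + 4/3 and ℓ = 1 + 3w/4. By (T), K contains a segment [p, p+ℓd] with d primitive. The body K′ = (1−1/ℓ)K + p/ℓ has lattice width at least w, and K′ + [0,d] ⊂ K. At least ⌊w⌋ lattice lines parallel to d meet K′. Each of them contains a lattice point of K outside K′. This proves the inequality.

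For w = 8/3, Hurkens' theorem gives a lattice point z ∈ K′. Then K contains z, z + d, and a lattice point on another line parallel to d. ∎

In Section 3 we prove:

**Proposition 5.** *g(4) ≥ 4.*

*Proof of Theorem 2.* We claim that

$$g(1+q/3)\ge\lceil q^2/24\rceil\qquad\text{for all integers }q\ge6 .$$

For q = 6, 7, 8 this follows from (1), Flt(2,1) = 3 and Flt(2,2) = 10/3. For q = 9 it is Proposition 5. By Lemma 4, the step from q to q + 4 requires only

⌈q²/24⌉ + 1 + ⌊q/3⌋ ≥ q²/24 + (q+2)/3.

This is clear for q ≡ 0, 1 (mod 3). For q ≡ 2 (mod 3) we have q² ≡ 1, 4 or 16 (mod 24). Then ⌈q²/24⌉ ≥ q²/24 + 1/3, which suffices.

Taking q = ⌈√(24k+1)⌉ and using (1) gives the upper bound. Since 24tₙ + 1 ≤ (2n−3)², that bound is at most 2n/3 whenever k ≤ tₙ. The remaining assertions follow. ∎

## 3. Proof of Proposition 5

Suppose that w(K) ≥ 4 and G(K) ≤ 3. By Lemma 4, the lattice points of K are the vertices of an empty, hence unimodular, triangle. Choose affine coordinates with x₁+x₂+x₃ = 4 in which the lattice consists of the integer triples and the lattice points of K are (2,1,1), (1,2,1), (1,1,2). Convexity gives:

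**(F)** If x ∈ K and xᵢ ∈ {1,2}, then xⱼ > 0 and xₖ > 0.

A nonempty cap K ∩ {xₖ ≤ 0} is convex and meets the line xₖ = 0. By (F) it misses the lines xᵢ = 2 and xⱼ = 2. Hence:

**(F′)** Either xᵢ < 2 < xⱼ on the whole cap, or xⱼ < 2 < xᵢ on the whole cap.

Let xᵢ attain its maximum αᵢ on K at Aᵢ, and its minimum −βᵢ at Bᵢ. Then αᵢ ≥ 4 − βᵢ, so

z := x₃(A₂) = 4 − α₂ − x₁(A₂) ≤ β₁ + β₂.

In particular β₁+β₂+β₃ ≥ 0. Label the coordinates so that β := β₃ is the largest βᵢ; thus β ≥ 0. By (F′) we may also assume that y := x₂(B₃) < 2. By (F), y ≠ 1.

### Case 1: y < 1

Apply (F) where the segments from B₃ to (1,2,1) and to A₂ cross x₂ = 1. This gives

$$1-y>\beta,\qquad (1-y)z>\beta(\alpha_2-1)\ge\beta(3-\beta_2),\qquad z>0. \tag{2}$$

If y ≥ 0, then β < 1 and 2β ≥ z > β(3−β₂) ≥ 2β, which is absurd. So y < 0, and hence β > 0.

Separate (4,0,0) strictly from K. Testing the separating inequality on B₃, (1,2,1) and (1,1,2) shows that it has the form x₃ > κx₂ or x₂ > κx₃, with 0 < κ < 1/2. The first fails at B₃ because y ≥ −β. So x₂ > κx₃ on K, and −y ≤ β₂ < β/2.

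Now (2) gives β < 2 and

β(6−β)/(2+β) < z < 3β/2.

Hence β > 6/5 and

2 − z < (2−β)²/(2+β) < (2−β)/4 < 1/5.

It follows that x₁(A₂) ≤ β₂ − z < −4/5. Since α₂ > 3, (F′) gives z < 2.

Also α₃ ≥ 4 − β > 2 and x₂(A₃) > 0, so x₁(A₃) < 2. Where the segment A₂A₃ crosses x₃ = 2, the coordinate x₁ has the sign of

x₁(A₂)(α₃−2) + x₁(A₃)(2−z) < −(4/5)(2−β) + (2−β)/2 < 0.

This contradicts (F).

### Case 2: 1 < y < 2

Separate (3,1,0) and (2,2,0) strictly from K. Testing on (2,1,1), (1,2,1) and B₃ shows that the separating inequalities have the form

1 − ux₃ < x₂ < 2 + vx₃ on K, with u, v > 0 and β(u+v) < 1.

Put c = 4 − α₂, so that c ≤ β₂ ≤ β. At A₂ we get 2 − c < vz ≤ 2vβ < 2 − 2uβ. Thus c > 2uβ, whence β > 0 and u < 1/2.

Put t = 1/u − 1 > 1 and write B₂ = (X, −β₂, Z). Then Z > (1+β₂)/u, so

$$X<3-(1+\beta_2)t. \tag{3}$$

**Case 2a: x₁(A₂) ≤ 0.** Then β₁ ≥ 0, and (F′) gives 2 < x₂(B₁) ≤ 4 − c. Apply (F) where B₁B₂ crosses x₂ = 2. This gives

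$$X>0,\qquad \beta_1(2+\beta_2)<X(2-c). \tag{4}$$

Let m = (1−u)β. On K we have x₁ < 3 − (1−u)x₃ ≤ 3 + m, so β₁ > 1 − m. Since 2m > β ≥ β₁, we get m > 1/3. Also β₂ ≥ c > 2m/t, so (3) gives X < 3 − t − 2m. In particular m < 1.

Substituting these bounds into (4) yields (1−m)(t+m) < (3−t−2m)(t−m), that is,

$$\frac{t+m}{t-m}<2-\frac{t-1}{1-m}.$$

The left side increases with m and the right side decreases. So the inequality also holds at m = 1/3, where it reduces to (t−1)² < 0. This is a contradiction.

**Case 2b: x₁(A₂) > 0.** Then z < c, so 2 − c < vc and

β ≥ β₂ ≥ c > 2/(1+v).

Since vβ < 1, it follows that β > 1, v < 1 and β₂ > 1.

The segments from B₂ to (1,2,1) and to B₃ cross the line x₂ = 0. The x₃-coordinates of the crossing points differ by

$$\frac{(Z+\beta)\beta_2}{y+\beta_2}-\frac{(Z-1)\beta_2}{2+\beta_2}\ \ge\ \frac{(1+\beta)\beta_2}{2+\beta_2}.$$

As K has no lattice point on this line, the difference is less than 1. So ββ₂ < 2. This has two consequences.

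* We have (1+v)² > 2, so v > 2/5 and u < 1/β − v < (1−v)/2 < 3/10. Thus t > 7/3.
* We have β < 2/β₂ < 1 + v < 1 + 1/β. Thus β < 5/3.

By (3), X < −5/3 < −β ≤ −β₁. This contradicts the definition of β₁. ∎

## 4. A lemma on integer parts

Write {x} = x − ⌊x⌋ and x₊ = max(x,0).

**Lemma 6.** *Let n ∈ ℤ, and let hᵢ(s) = mᵢ + ρᵢ(1−2s) for s ∈ [0,1] and i ∈ ℤ/3. Put ω = m₁+m₂+m₃−n. Suppose that ρᵢ₊₁ − ρᵢ ≤ ω for all i, and that*

$$E:=\sum_i\int_0^1\lfloor h_i(s)\rfloor\,ds-(n-2)<\frac1{50}.$$

*Then the integers cᵢ = ⌊mᵢ⌋ have sum n − 2, and ⌊hᵢ⌋ = cᵢ on [1/10, 9/10].*

*Proof.* Summing the hypotheses gives ω ≥ 0. When the ρᵢ are sorted, consecutive values differ by at most ω. The same is then true of the numbers Rᵢ = |ρᵢ|. Hence:

(∗) For each i, the other two indices can be named j, k so that Rⱼ ≥ Rᵢ − ω and Rₖ ≥ Rᵢ − 2ω.

We use only (∗), so we may permute the indices freely.

*Bounding the slopes.* Let Iᵢ = ∫₀¹(1 − {hᵢ}) ds, so that 1 + E = ω + I₁ + I₂ + I₃. If 2Rᵢ = N + a > 0 with N ∈ ℤ and 0 ≤ a < 1, then Iᵢ ≥ (N+a²)/(2N+2a). This equals Rᵢ for N = 0, and is at least √2 − 1 for N ≥ 1. So Iᵢ ≥ min(Rᵢ, 0.4). We deduce that

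$$R_i\le0.38+\omega,\qquad R_i\le0.62 . \tag{5}$$

Indeed, if the first bound fails, then (∗) gives 1 + E ≥ ω + 0.38 + 0.38 + (0.38−ω) = 1.14. If the first holds and the second fails, then 1 + E ≥ ω + 0.4 + (Rᵢ−ω) > 1.02.

Put μᵢ = cᵢ + 1 − mᵢ ∈ (0,1]. By (5), ⌊hᵢ⌋ differs from cᵢ by at most 1. It equals cᵢ + 1 and cᵢ − 1 on end intervals of [0,1] of respective lengths

$$p_i=\tfrac12\bigl(1-\mu_i/R_i\bigr)_+,\qquad q_i=\tfrac12\bigl(1-(1-\mu_i)/R_i\bigr)_+ .$$

Both lengths are 0 if Rᵢ = 0. With z = Σcᵢ − (n−2), we have

Σμᵢ = z + 1 − ω and E = z + Σpᵢ − Σqᵢ.

The first identity gives z ≥ 0. The second gives z ≤ 1, because qᵢ ≤ 1/2.

*Suppose z = 1.* Then Σ(1−μᵢ) ≥ 1. If all qᵢ were positive, we would have Σqᵢ ≤ (3 − 1/0.62)/2 < 0.7 and E > 0.3. So we may assume q₃ = 0. Then q₁ + q₂ ≥ 1 − E forces q₁, q₂ > 0, and

2E = (1−μ₁)/R₁ + (1−μ₂)/R₂ + 2Σpᵢ.

With R = max Rᵢ, this gives p₃ ≤ E and μ₃ + ω = (1−μ₁) + (1−μ₂) ≤ R/25. By (∗), R₃ ≥ 23R/25. So p₃ ≥ 11/23, a contradiction.

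*Hence z = 0.* It remains to show that all pᵢ and qᵢ are at most 5E, which is less than 1/10. This is clear if all qᵢ vanish.

Otherwise, say q₁ > 0, so that R₁ > 1 − μ₁ = ω + μ₂ + μ₃. By (5), μ₂ + μ₃ < 0.38, and therefore q₂ = q₃ = 0. Label the indices so that R₂ ≥ R₁ − ω and R₃ ≥ R₁ − 2ω. Then

$$2p_2\ge1-\frac{\mu_2}{R_1-\omega}=\frac{2q_1+\mu_3/R_1}{1-\omega/R_1}.$$

If ω ≥ R₁/4 or μ₃ ≥ R₁/4, this gives p₂ ≥ 5q₁/4. If not, then p₂ ≥ q₁ and p₃ > 1/4 ≥ q₁/2. In both cases Σpᵢ ≥ 5q₁/4. So E = Σpᵢ − q₁ is at least Σpᵢ/5 and at least q₁/4. ∎

## 5. Proof of Theorem 1

We prove that

$$g(2n/3)\ge t_{n+1}\qquad\text{for all integers }n\ge24000. \tag{6}$$

This suffices. If k ≥ 10⁸ and tₙ ≤ k < tₙ₊₁, then n ≥ 24000, and (1) gives Flt(2,k) ≤ 2n/3 = F(k).

Put λ = n/3 ≥ 8000. Suppose that w(K) ≥ 2λ but G(K) < tₙ₊₁. Then

$$G(K)\le \tfrac32\lambda^2-\tfrac12\lambda-1. \tag{7}$$

We first inscribe in K a hexagon that is nearly a triangle. A count with bounded error and Lemma 6 then locate its long edges between consecutive lattice lines. Finally we compare it exactly with a triangle from Lemma 3. Passing to extreme points in width directions is in the spirit of the reduced bodies of [4, 6].

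### Step 1. Normalization

Shrink K so that w(K) = 2λ. Let I be a chord realizing this width, and replace K by (1−t)K + tI ⊂ K, with t as large as possible subject to keeping lattice width 2λ. The lattice width is now attained by two independent forms u₁, u₂.

We may take u₁, u₂ to be a basis, because every nonzero integer form in conv(0,u₁,u₂) also attains the lattice width. Choose signs so that the width of K for u₁ − u₂ is at least its width for u₃ = −u₁−u₂. The widths for u₁, u₂, u₃ are then

w₁ = w₂ = 2λ and w₃ = 2λ + 2δ, with 0 ≤ δ ≤ λ.

In the coordinates (u₁,u₂), K lies in a square of side 2λ. At most 2λ + 1 vertical lattice lines meet K. By unimodality, the lengths of their chords sum to at least area K − 2λ. So G(K) ≥ area K − 4λ − 1, and (7) gives

$$\operatorname{area}K\le\tfrac32\lambda^2+\tfrac72\lambda. \tag{8}$$

The body K has chord vectors (a,b) and (a′,−b′) with a, b, a′, b′ ≤ 2λ and a+b, a′+b′ ≥ 2λ+2δ. Its area is at least half the absolute value of their determinant, so area K ≥ (ab′+a′b)/2 ≥ 4λδ. By (8), δ ≤ 0.4λ.

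### Step 2. An inscribed hexagon

Use the coordinates of Section 2. For i ≠ j, let Pᵢⱼ ∈ K maximize fᵢ − fⱼ. Let P ⊂ K be the convex hull of these six points, and let H be the hexagon bounded by the six supporting lines. Degenerate sides are allowed.

The side of H containing Pᵢⱼ is [Vⱼ, Wᵢ], where the vertices of H in cyclic order are V₂, W₁, V₃, W₂, V₁, W₃. Write

Wᵢ = Vⱼ + ℓᵢⱼeₖ and Pᵢⱼ = Vⱼ + dᵢⱼeₖ, with 0 ≤ dᵢⱼ ≤ ℓᵢⱼ.

Since H closes up, there are numbers r₁, r₂, r₃, τ with

ℓᵢⱼ = rₖ + τ and ℓⱼᵢ = rₖ − τ whenever j ≡ i+1 (mod 3).

We have wₖ = rᵢ + rⱼ, so r₁ = r₂ = λ + δ and r₃ = λ − δ. The triangles V₁V₂V₃ and W₁W₂W₃ both have area

$$A_0=\tfrac12(r_1r_2+r_2r_3+r_3r_1+\tau^2)=\tfrac12(3\lambda^2+2\lambda\delta-\delta^2+\tau^2).$$

Write dᵢⱼ = sᵢⱼℓᵢⱼ with sᵢⱼ ∈ [0,1]. Independently move each Pᵢⱼ to Wᵢ with probability sᵢⱼ, and to Vⱼ otherwise. The shoelace formula is affine in each vertex, so the expected area of the resulting polygon is area P.

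The chosen vertices meet every side of H. Thus every outcome is of one of three types:

1. All six points move to V's, or all move to W's. The area is A₀.
2. The outcome contains one of these two triangles and a further vertex of H. The area is at least A₀ + ½(min ℓᵢⱼ)².
3. The outcome is the convex hull of two opposite sides. The area is rₖwₖ ≥ 2(λ²−δ²).

Since 2(λ²−δ²) ≥ 1.68λ² > area K, we must have A₀ ≤ area K. By (8), 1.6λδ + τ² ≤ 7λ. Hence

δ ≤ 4.4,  |τ| ≤ 0.03λ,  0.96λ ≤ ℓᵢⱼ ≤ 1.04λ.

Every outcome has area at least 1.5λ², and those of types 2 and 3 have area at least 1.96λ². By (8), types 2 and 3 have total probability at most 8/λ ≤ 0.001.

The probabilities $\pi_V=\prod(1-s_{ij})$ and $\pi_W=\prod s_{ij}$ therefore have sum at least 0.999. Their product is at most 4⁻⁶. Negating all the forms interchanges the V's and W's, so we may assume $\pi_V\ge0.98$.

The probability that exactly one point moves to a W is at least $\pi_V\sum s_{ij}$. So Σsᵢⱼ ≤ 8.2/λ, and

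D := Σdᵢⱼ < 9,  ω := δ + D/2 < 9.

We call [Pᵢⱼ, Pᵢₖ] *long edge i* of P, and [Pᵢⱼ, Pₖⱼ] a *short edge*.

Subtract the six corner triangles from H. The products of cyclically adjacent dᵢⱼ sum to at most D²/4, so

$$\operatorname{area}P\ \ge\ A_0+\tfrac12\sum_{i\ne j}d_{ij}\ell_{ik}-\tfrac18D^2\ \ge\ \tfrac32\lambda^2+\lambda\omega+\tfrac12(|\tau|-\omega)^2-\omega^2. \tag{9}$$

The second inequality uses ℓᵢₖ ≥ λ − δ − |τ|. Comparing with (8) gives ω ≤ 3.5 + 81/λ < 4.

### Step 3. Counting with bounded error

With indices mod 3, let

$$h_i(s)=f_i\bigl((1-s)P_{i,i+1}+sP_{i,i-1}\bigr)=m_i+\rho_i(1-2s).$$

We have fᵢ(Pᵢⱼ) = fᵢ(Vⱼ) + dᵢⱼ and fᵢ(Vⱼ−Vₖ) = ℓᵢₖ − ℓᵢⱼ. Also

$$\sum_{i\ne j}f_i(V_j)=\tfrac13\sum_{i\ne j}(f_i-f_j)(V_j)=w_1+w_2+w_3 .$$

Consequently,

$$\sum m_i=n+\omega,\qquad \sum2|\rho_i|\le6|\tau|+4\omega. \tag{10}$$

Since fᵢ − fⱼ = 2fᵢ + fₖ, the condition 3wₖ ≥ 2n reads

$$(2f_i+f_k)(P_{ij})+(2f_j+f_k)(P_{ji})\ge2n. \tag{11}$$

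Moreover,

$$f_k(P_{ij})\le f_k(V_j)\le f_k(P_{kj}). \tag{12}$$

Together these give fᵢ(Pᵢⱼ) + fⱼ(Pⱼᵢ) + mₖ ≥ n. For j = i+1 this says ρᵢ₊₁ − ρᵢ ≤ ω, as Lemma 6 requires.

Put u = (f₁−f₂)/3 and ψ(x) = {x} − ½. On a line u = ν ∈ ℤ, the lattice points are the points with f₁ ∈ ℤ. If P meets this line in {f⁻ ≤ f₁ ≤ f⁺}, the number of its lattice points on the line is

(f⁺ − f⁻) − ψ(f⁺) − ψ(−f⁻).

The upper endpoints run along P₁₂P₁₃P₂₃P₂₁, and the lower endpoints along P₁₂P₃₂P₃₁P₂₁. We sum over ν in three parts.

**(a) Chord lengths.** By concavity, their sum is at least the area of the part of P at u-distance at least 1 from both extremes.

Write points as V₂ + αe₃ + βe₁. The hexagon H and long edge 1 give β ≥ 0 and 0 ≤ α ≤ d₁₂ + 3β on P. So the part with β ≤ 1 has area at most d₁₂ + 3/2. The other end is symmetric. The chord lengths therefore sum to at least area P − (D+3).

**(b) Short edges.** Their u-extents sum to at most D. They account for at most D + 3 of the ψ-terms, which contribute at most (D+3)/2.

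**(c) Long edges.** Their u-extents are N₁, N₂ and 2N₃, where

N₁ = ℓ₁₃ − d₁₃,  N₂ = ℓ₂₃ − d₂₃,  2N₃ = w₃ − d₃₁ − d₃₂.

Thus Σ|Nᵢ−λ| ≤ 2|τ| + 3ω.

On long edges 1 and 2 the terms are ψ(f₁) and ψ(f₂), respectively. On long edge 3 we have −f₁ = (f₃−3ν)/2. So the term there is ψ(f₃/2) for even ν and ψ(f₃/2+½) for odd ν.

If an affine function φ varies by v on an interval J, then ψ(φ)·1_J has total variation at most 2v + 2. Hence

$$\Bigl|\sum_{\nu\in J\cap\mathbb Z}\psi(\varphi(\nu))-\int_J\psi(\varphi)\Bigr|\le v+1.$$

Apply this to the four sums, and use ψ(x/2) + ψ(x/2+½) = ψ(x) together with (10). The ψ-terms on the long edges sum to at most

$$\sum N_i\int_0^1\psi(h_i)+\sum2|\rho_i|+4\ \le\ \lambda\sum\int_0^1\psi(h_i)+7|\tau|+5.5\,\omega+4 .$$

The quantity E of Lemma 6 equals ω + ½ − Σ∫₀¹ψ(hᵢ). Combining (a)–(c) with (9) and D ≤ 2ω gives

$$G(P)\ge\tfrac32\lambda^2-\tfrac12\lambda+\lambda E+\tfrac12(|\tau|-\omega)^2-7|\tau|-\omega^2-8.5\,\omega-8.5 .$$

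Since ½(|τ|−ω)² − 7|τ| ≥ −24.5 − 7ω and ω < 4, we obtain

$$G(P)\ge\tfrac32\lambda^2-\tfrac12\lambda+\lambda E-111 .$$

By (7), E < 111/λ < 1/50. So Lemma 6 applies.

### Step 4. Exact comparison with a triangle

With cᵢ from Lemma 6, put ξᵢ = cᵢ + 1 − fᵢ, so that ξ₁+ξ₂+ξ₃ = n+1. We use these coordinates from now on. Let

T = {ξ₁, ξ₂, ξ₃ ≥ 1}.

By Lemma 3, G(T) ≥ tₙ₊₁.

Put aᵢⱼ = ξᵢ(Pᵢⱼ) and bᵢⱼ = ξₖ(Pᵢⱼ). Lemma 6, (11) and (12) give

$$0<(1-s)a_{ij}+sa_{ik}\le1\qquad(0.1\le s\le0.9), \tag{13}$$

$$2a_{ij}+b_{ij}+2a_{ji}+b_{ji}\le2,\qquad b_{ij}\ge a_{kj}. \tag{14}$$

These conditions are symmetric in the three indices. They imply

$$-\tfrac18<a_{ij}<\tfrac98,\qquad 2a_{ij}+b_{ij}<\tfrac{19}8,\qquad -\tfrac18<b_{ij}<\tfrac{21}8. \tag{15}$$

Say that an edge of P *cuts off* a point if that point violates the inequality of P defined by the edge.

**No short edge cuts off a point of T.** Consider [P₁₃,P₂₃], assuming it is nondegenerate. Put φ = 2ξ₁+ξ₂ and φ′ = ξ₁+2ξ₂. These functions are minimized on P at P₁₃ and P₂₃, respectively. So the inequality of the edge is θφ + (1−θ)φ′ ≥ C for some θ ∈ [0,1].

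On T we have φ, φ′ ≥ 3. It therefore suffices to find a point of the edge at which φ, φ′ ≤ 3.

By (14),

(ξ₁+ξ₂)(P₁₃) ≤ 2 − (a₁₃ + 2a₃₁ + a₂₁),

(ξ₁+ξ₂)(P₂₃) ≤ 2 − (a₁₂ + 2a₃₂ + a₂₃).

Let Q(s) = (1−s)P₁₃ + sP₂₃. By (13), φ + φ′ < 6 at Q(s) for 0.1 ≤ s ≤ 0.9.

By (15), φ(P₁₃) < 19/8 and φ(P₂₃) = 2(2a₂₃+b₂₃) − 3a₂₃ < 41/8. So φ(Q(0.1)) < 3. Symmetrically, φ′(Q(0.9)) < 3. The closed sets {s : φ(Q(s)) ≤ 3} and {s : φ′(Q(s)) ≤ 3} thus cover [0.1,0.9], and both meet it. By connectedness they intersect, as required.

**Long edges.** The line of long edge 1 is ξ₁ = a₁₂ − σ(ξ₃−b₁₂), where |σ| < 2/n by (15). It does not cut off the vertex (n−1,1,1) of T.

Suppose it cuts off (1,n−1,1). Then a₁₂ > 1 − 4/n, so b₁₂ < 1 by (15). On this line ξ₁ exceeds 1 at ξ₃ = 1 and is at most 1 at the midpoint of the edge. Hence σ > 0 and a₁₂ > 1. By symmetry, long edge i can cut off a point of T only if aᵢⱼ > 1 for some j.

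Since G(P) < tₙ₊₁, we have T ⊄ P. After relabelling, long edge 1 cuts off (1,n−1,1), so σ > 0 and a₁₂ > 1. Put

η = (b₁₂+b₂₁)/2 ≥ (a₃₂+a₃₁)/2 > 0.

By (14), a₂₁ + η < 0. Thus a₂₁ < 0, η < 1/8, and a₃₁, a₃₂ < 3/8. Also

2a₂₃ ≤ 2 − 2a₃₂ − a₁₂ − a₁₃ < 11/8.

So long edges 2 and 3 cut off no point of T.

Write the line of long edge 1 as ξ₁ = 1 + σ(L−ξ₃), where L > 1. For ξ₃ ≥ 1 the right side is at most a₁₂ < 2. Therefore:

$$\text{the lattice points of }T\setminus P\text{ satisfy }\xi_1=1,\ \ 1\le\xi_3<L. \tag{16}$$

**Compensation along long edge 2.** Since a₂₁ < 0, (13) gives s ∈ (0, 0.1) such that Y = (1−s)P₂₁ + sP₂₃ has ξ₂(Y) = 0. We claim that ξ₃(Y) ≥ 2L.

Put

X = (1−s)P₁₂ + s(P₂₃+P₃₂)/2 ∈ P and y = (1−s)η + sa₃₂.

Add the first inequality of (14) for the pairs {1,2} and {2,3}, with weights (1−s)/2 and s/2. This gives ξ₁(X) + ξ₂(Y) + y ≤ 1, that is, ξ₁(X) ≤ 1 − y. Since X satisfies the inequality of long edge 1,

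ξ₃(X) ≥ L + y/σ.

By (13), 9a₃₁ + a₃₂ and 9a₃₂ + a₃₁ are positive. So a₃₁, a₃₂ ≥ −η/4. Hence a₃₂, b₁₂ and b₂₁ all lie in [−η/4, 9η/4]. It follows that y ≥ η/2 and

2ξ₃(X) − ξ₃(Y) = (1−s)(2b₁₂−b₂₁) + sa₃₂ ≤ 5η.

Therefore ξ₃(Y) ≥ 2L + η(1/σ − 5) ≥ 2L, which proves the claim.

The segment [P₂₁,P₁₂] crosses ξ₂ = 0 at a point with ξ₃ ≤ 9η/4 < 1. By convexity:

$$P\setminus T\text{ contains the segment }\xi_2=0,\ \ 1\le\xi_3\le2L. \tag{17}$$

On the line ξ₁ = 1, the lattice points with ξ₃ ≥ 1 have ξ₃ = p, p+3, p+6, … for some p ∈ {1,2,3}. On the line ξ₂ = 0 they have ξ₃ = q, q+3, q+6, … for some q ∈ {1,2,3}.

Let N be the number of lattice points of T∖P. Then N ≥ 1, since G(P) < G(T). By (16), p + 3(N−1) < L. Unless (N,p,q) = (1,1,3), it follows that

q + 3(N−1) ≤ 2p + 6(N−1) < 2L.

Then (17) supplies N lattice points of P∖T, and G(P) ≥ G(T) ≥ tₙ₊₁.

In the remaining case, (1,n−1,1) and (n−2,0,3) are both lattice points. The residue of ξ₁ − ξ₃ mod 3 is constant on the lattice. So this residue is 0, and 3 | n+1. By Lemma 3, G(T) = tₙ₊₁ + 1, and again G(P) ≥ G(T) − 1 = tₙ₊₁.

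Both cases contradict G(K) < tₙ₊₁. This proves (6) and Theorem 1. ∎

## 6. Exceptional values

We have Flt(2,k) > F(k) for k = 0 and k = 1 by [8] and [1]. The same holds for k = 6, because conv{(0,0),(5,0),(0,5)} has six interior lattice points and width 5 > 14/3.

For two more exceptions, let m be a positive integer and consider the triangle {x₁,x₂,x₃ ≥ 0, x₁+x₂+x₃ = m}. Take as lattice the integer triples with sum m and x₂ + 3x₃ ≡ r (mod 7).

Up to constants, the integer forms are (p₂x₂+p₃x₃)/7 with p₃ ≡ 3p₂ (mod 7). For a nonzero form, one of |p₂|, |p₃|, |p₂−p₃| is at least 3, and (p₂,p₃) = (1,3) gives equality. So the lattice width is 3m/7. By the pigeonhole principle, some r gives at most ⌊(m−1)(m−2)/14⌋ interior lattice points. Taking m = 19 and m = 25 yields

Flt(2,21) ≥ 57/7 > 8 = F(21) and Flt(2,39) ≥ 75/7 > 32/3 = F(39).

The smallest valid threshold in Theorem 1 thus lies between 40 and 10⁸.
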